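\documentclass[12pt,draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Rs}{R^{\mathrm{s}}}
\newcommand{\Ro}{R^{\mathrm{o}}}
\newcommand{\Ra}{R^{\mathrm{a}}}
\newcommand{\Ms}{M^{\mathrm{s}}}
\newcommand{\Mo}{M^{\mathrm{o}}}
\newcommand{\Ma}{M^{\mathrm{a}}}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}

\title{A Short Achievability Proof for the $K$-User MAC Wiretap Channel
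with Confidential and Open Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof of the strong-secrecy
achievable region of Xu, Wong, and Caire for the $K$-user discrete
memoryless multiple access wiretap channel with secret and open messages.
The original proof uses an inductive Fourier--Motzkin elimination, a
second-moment resolvability analysis, the multiple access coding theorem,
and a separate reduction for degenerate cases. We replace these four parts
by two elementary lemmas. The first chooses the codebook rates by raising
them one at a time until a constraint is met, and needs no separate
treatment of the degenerate cases. The second bounds the output entropy of
a random code by Jensen's inequality. Applied at the legitimate receiver it
gives reliability, and applied at the eavesdropper it gives strong secrecy.
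Beyond basic properties of entropy, no earlier result is used.
\end{abstract}

\begin{IEEEkeywords}
Multiple access wiretap channel, strong secrecy, secret and open messages,
achievable rate region, submodularity.
\end{IEEEkeywords}

\section{Introduction}

Wiretap coding uses channel noise and local randomness to keep a message
from an eavesdropper (Eve) while delivering it to a legitimate receiver
(Bob) \cite{wyner,ck}. In the multiple access wiretap (MAC-WT) channel,
several users do this at once, and the randomness of one user can help to
hide the messages of the others.

For discrete memoryless (DM) MAC-WT channels with secret messages only, a
two-user region under strong secrecy was found in \cite{ya}. Regions for
$K$ users were found under weak secrecy in \cite{ckv} and under strong
secrecy in \cite{hc}. Users that also send open messages, which need no
protection, were considered in \cite{ty,xywc,xwc22}. For this model, Xu,
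Wong, and Caire \cite[Theorem~3]{xwc} established a strong-secrecy region
for every $K$ that contains the regions of \cite{ya,hc}. This is the theorem
we reprove.

The proof in \cite{xwc}, the only one of the full statement known to us,
has four parts. The rates of auxiliary (dummy) messages are eliminated by a
Fourier--Motzkin procedure combined with induction on $K$ (Appendices~A
and~B there). Secrecy comes from a variance computation on typical sets
(Appendix~C) and a continuity bound for entropy. Reliability comes from the
MAC coding theorem. Finally, the degenerate cases, in which some difference
of mutual informations is not positive, are reduced to nondegenerate ones
(Section~IV-B and Appendix~E).

Shorter tools for two of these parts are known in related settings. When
there are no open messages, auxiliary rates can be eliminated by a sandwich
theorem for submodular functions, due to Frank \cite{frank}; see Chou
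\cite{chou} and Wakakuwa \cite{waka}. Resolvability can be proved directly
in relative entropy, as was done by Hayashi \cite{hay06} and by Hou and
Kramer \cite{hk}. Inserting these tools into \cite{xwc} would give a proof
that still rests on the sandwich theorem and the MAC coding theorem. It
would need an extra step to keep the auxiliary rates nonnegative, and it
would keep the reduction of the degenerate cases, where the hypothesis of
the sandwich theorem can fail. The proof in this paper needs none of these
four ingredients. Its main points are as follows.

\begin{itemize}
\item \emph{Rate allocation without elimination:} We start from the message
rates and raise each user's rate in turn as far as the constraints allow. A
few lines show that the process ends at the sum rate $I(X_\cK;Y)$. At that
sum rate, the inequalities of the region become the conditions needed for
secrecy (Lemma~\ref{lem:rates}).

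\item \emph{No degenerate cases:} We do not ask that Eve be unable to decode
any user. We ask only that a certain set function be minimized by a set of
users who have no secrets, and we reveal the messages of those users to Eve.
The positive parts in the region are what guarantee such a minimizer.

\item \emph{One estimate for both receivers:} Bob's equivocation and Eve's
information are both governed by the output entropy of a random code. A
single lower bound on this entropy (Lemma~\ref{lem:entropy}) controls both,
with no typical sets and no variational distance.
\end{itemize}

The techniques inside the two lemmas have a history, which is recorded in
Remarks~\ref{rem:rates} and~\ref{rem:entropy}.
Section~\ref{sec:model} describes the model, Section~\ref{sec:main} states
the lemmas and the theorem, Section~\ref{sec:proof} derives the theorem, and
Section~\ref{sec:concl} concludes. The lemmas are proved in the appendices.

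\textbf{Notations:} Logarithms are natural and rates are in nats. We write
$\cK=\{1,\dots,K\}$ and $[x]^+=\max(x,0)$. For $\cA\subseteq\cK$ we put
$\ov{\cA}=\cK\setminus\cA$ and $X_\cA=(X_k)_{k\in\cA}$. For a vector
$r\in\mathbb{R}^K$ we put $r(\cA)=\sum_{k\in\cA}r_k$. Inequalities between
vectors are componentwise.

\section{Channel Model and Problem Definition}\label{sec:model}

A DM MAC-WT channel is a transition law $P_{Y,Z|X_\cK}$ on finite alphabets.
User $k$ controls $X_k$, Bob observes $Y$, and Eve observes $Z$. In a code
of length $n$, user $k$ holds a secret message $\Ms_k\in\cM_k^{\mathrm s}$
and an open message $\Mo_k\in\cM_k^{\mathrm o}$. All $2K$ messages are
independent and uniform. User $k$ maps its two messages to $X_k^n$, possibly
using private randomness, and Bob estimates all messages from $Y^n$. Let
$P_{\mathrm e}$ be the probability that at least one estimate is wrong.

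\begin{definition}\label{def:ach}
A rate-tuple $(\Rs,\Ro)\in\mathbb{R}_+^K\times\mathbb{R}_+^K$ is achievable
if there is a sequence of codes such that, as $n\to\infty$,
$\frac1n\log|\cM_k^{\mathrm s}|\to\Rs_k$ and
$\frac1n\log|\cM_k^{\mathrm o}|\to\Ro_k$ for every $k$, and
\begin{equation}
P_{\mathrm e}\to0,\qquad I(\Ms_\cK;Z^n)\to0 .
\end{equation}
\end{definition}

The set of achievable tuples is closed, by a diagonal argument. It is convex
by time sharing: if independent messages are sent in disjoint blocks, the
leakages add and the error probabilities at most add. In \cite{xwc} the
message sets have exactly the nominal sizes, and the achievable region is
then defined as a convex closure. The codes built below have exactly the
nominal sizes, rounded up, so our proof covers that convention as well.

\section{Main Results}\label{sec:main}

Fix $(X_\cK,Y,Z)\sim\prod_kP_{X_k}\,P_{Y,Z|X_\cK}$ and $\cK'\subseteq\cK$.
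Define
\begin{equation}
f(\cA)=I(X_\cA;Y|X_{\ov{\cA}}),\quad\cA\subseteq\cK,\qquad
g(\cB)=I(X_\cB;Z|X_{\ov{\cK'}}),\quad\cB\subseteq\cK'.
\end{equation}
Call a pair $(\cA,\cB)$ \emph{admissible} if $\cA\subseteq\cK$ and
$\cB\subseteq\cA\cap\cK'$. Let $\cR(X_\cK,\cK')$ be the set of nonnegative
rate-tuples with $\Rs(\ov{\cK'})=0$ and
\begin{equation}\label{eq:region}
\Rs(\cA)+\Ro(\cA\setminus\cB)\le\big[f(\cA)-g(\cB)\big]^+
\quad\text{for all admissible }(\cA,\cB).
\end{equation}
This is the region of \cite[Theorem~3]{xwc}. The sets
$\cS'\subseteq\cS\subseteq\cK'$ and $\cT\subseteq\ov{\cK'}$ used there
correspond to $\cA=\cS\cup\cT$ and $\cB=\cS'$.

\subsection{Auxiliary Results}

The first lemma chooses the total rate $t_k$ of the codebook of user $k$,
which includes the rate of an auxiliary message.

\begin{lemma}\label{lem:rates}
For every $(\Rs,\Ro)\in\cR(X_\cK,\cK')$ there is a vector $t\ge\Rs+\Ro$ such
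that
\begin{enumerate}
\item[(a)] $t(\cA)\le f(\cA)$ for all $\cA\subseteq\cK$;
\item[(b)] the function $w_t(\cB)=t(\cB)-\Rs(\cB)-g(\cB)$,
$\cB\subseteq\cK'$, attains its minimum at a set $\cB^*$ with
$\Rs(\cB^*)=0$.
\end{enumerate}
\end{lemma}
\noindent\textbf{\textit{Proof:}} See Appendix~\ref{app:rates}.\hfill$\Box$

\begin{remark}\label{rem:rates}
The usual secrecy condition is $w_t\ge0$, which is (b) with
$\cB^*=\emptyset$. When \eqref{eq:region} holds without the positive parts,
the proof gives this case and hence \cite[Theorem~1]{xwc}. The lemma belongs
to the same family as Edmonds' polymatroid intersection theorem
\cite{edmonds} and Frank's sandwich theorem \cite{frank}. Taking unions and
intersections of tight sets, as we do, is a standard technique of that
theory. Neither theorem is used in the proof.
\end{remark}

The second lemma concerns a MAC $P_{V|X_\cK}$ with a finite output alphabet.
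A \emph{random code} $\cC$ with sizes $N_1,\dots,N_K$ consists of
independent codewords $X_k^n(j)$, $k\in\cK$, $1\le j\le N_k$, where the
symbols of $X_k^n(j)$ are i.i.d.\ with law $P_{X_k}$. The indices
$J=(J_1,\dots,J_K)$ are uniform and independent of $\cC$. User $k$ sends
$X_k^n=X_k^n(J_k)$, and $V^n$ is the output. Note that $(X_\cK^n,V^n)$ is
i.i.d.\ with law $\prod_kP_{X_k}\,P_{V|X_\cK}$. Put
$N_\cB=\prod_{k\in\cB}N_k$.

\begin{lemma}\label{lem:entropy}
Suppose that $\frac1n\log N_k\to r_k$ for all $k$, and that $N_k=1$ for all
$k$ in a set $\cD\subseteq\cK$. If the function
\begin{equation}
\varphi(\cB)=r(\cB)+H(V|X_\cB),\qquad\cD\subseteq\cB\subseteq\cK,
\end{equation}
has a unique minimizer $\cB_0$, then for some $\varepsilon>0$ and all large
$n$,
\begin{equation}\label{eq:entropy}
H(V^n|\cC)\ge\log N_{\cB_0}+nH(V|X_{\cB_0})-e^{-n\varepsilon}.
\end{equation}
\end{lemma}
\noindent\textbf{\textit{Proof:}} See Appendix~\ref{app:entropy}.\hfill$\Box$

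\begin{remark}\label{rem:entropy}
For each $\cB$, one can describe $V^n$ by giving $J_\cB$ and then the
remaining uncertainty, so $H(V^n|\cC)\le\log N_\cB+nH(V|X_\cB)$. The lemma
says that the best of these bounds is almost exact. The case $\cB_0=\cK$ is
channel coding, and the case $\cB_0=\cD$ is resolvability. The Jensen step
in the proof is the multiuser form of the one in \cite{hk}; a similar step
is applied to error probabilities in \cite{yag}. The passage to a power
$\rho$ follows Hayashi \cite{hay11}. Exponential leakage bounds for $K$
users appear in \cite{hc}, and related entropy bounds with error $o(n)$
appear in \cite{ceg,ckv}.
\end{remark}

\subsection{Achievable Region}

\begin{theorem}[{Xu, Wong, and Caire \cite[Theorem~3]{xwc}}]\label{thm:main}
Every rate-tuple in the convex hull of the union of $\cR(X_\cK,\cK')$ over
all $\prod_kP_{X_k}$ and all $\cK'\subseteq\cK$ is achievable.
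\end{theorem}
\noindent\textbf{\textit{Proof:}} See Section~\ref{sec:proof}.\hfill$\Box$

\section{Achievability Proof}\label{sec:proof}

Fix $(\Rs,\Ro)\in\cR(X_\cK,\cK')$ and $\lambda\in(0,1)$. Since the
achievable set is closed and convex, it suffices to achieve
$\lambda(\Rs,\Ro)$. Below, $n$ is large and $\varepsilon>0$ is small enough
for both applications of Lemma~\ref{lem:entropy}.

\subsection{Coding Scheme}

\textbf{Rates.} Take $t$ and $\cB^*$ from Lemma~\ref{lem:rates}, and
consider
\begin{equation}
\tilde w(\cB)=\theta\,t(\cB)-\lambda\Rs(\cB)-g(\cB),\qquad\cB\subseteq\cK'.
\end{equation}
For $\theta=1$ we have $\tilde w(\cB)=w_t(\cB)+(1-\lambda)\Rs(\cB)$, so
$\tilde w(\cB)>\tilde w(\cB^*)$ whenever $\Rs(\cB)>0$. Fix
$\theta\in(\lambda,1)$ so close to $1$ that these finitely many strict
inequalities still hold. Let $\cB^\circ$ be a minimizer of $\tilde w$ of
largest cardinality, and put $\cD=\cB^\circ\cup\ov{\cK'}$. Then
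\begin{equation}\label{eq:D}
\Rs(\cD)=0,\qquad
\tilde w(\cB^\circ\cup\cE)>\tilde w(\cB^\circ)
\quad\text{for all nonempty }\cE\subseteq\ov{\cD}.
\end{equation}

\textbf{Encoding.} Put $\Ra_k=\theta t_k-\lambda(\Rs_k+\Ro_k)\ge0$. User $k$
draws a private uniform auxiliary message $\Ma_k$. The messages $\Ms_k$,
$\Mo_k$, and $\Ma_k$ take $\lceil e^{n\lambda\Rs_k}\rceil$,
$\lceil e^{n\lambda\Ro_k}\rceil$, and $\lceil e^{n\Ra_k}\rceil$ values,
respectively. We use a random code $\cC$, known to everyone, with indices
$J_k=(\Ms_k,\Mo_k,\Ma_k)$. Thus $\frac1n\log N_k\to\theta t_k$, and $N_k=1$
if $t_k=0$.

\textbf{Decoding.} Bob outputs a most probable value of $J$ given
$(Y^n,\cC)$.

\subsection{Analysis of the Probability of Error}

Apply Lemma~\ref{lem:entropy} with $V=Y$, with $r=\theta t$, and with
$\{k:t_k=0\}$ as the set of users having one codeword. If $\cB\ne\cK$
contains this set, then $t(\ov{\cB})>0$, and Lemma~\ref{lem:rates}(a) gives
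\[
\varphi(\cB)-\varphi(\cK)=f(\ov{\cB})-\theta\,t(\ov{\cB})>0 .
\]
Hence $\cB_0=\cK$, and by \eqref{eq:entropy},
\[
H(J|Y^n,\cC)=\log N_\cK+nH(Y|X_\cK)-H(Y^n|\cC)\le e^{-n\varepsilon}.
\]
Let $\pi$ be the posterior law of $J$ given $(Y^n,\cC)$. Since
$1-x\le-\log x$, the error probability averaged over $\cC$ satisfies
\begin{equation}\label{eq:error}
\E P_{\mathrm e}\le\E\Big[1-\max_j\pi(j)\Big]\le\E\big[-\log\pi(J)\big]
=H(J|Y^n,\cC)\le e^{-n\varepsilon}.
\end{equation}

\subsection{Analysis of the Information Leakage}

By \eqref{eq:D}, the users in $\cD$ have no secret messages, so $\Ms_\cK$ is
independent of $(J_\cD,\cC)$. Revealing $J_\cD$ to Eve therefore gives
\begin{equation}\label{eq:split}
I(\Ms_\cK;Z^n|\cC)\le I(\Ms_\cK;Z^n|J_\cD,\cC)
=H(Z^n|J_\cD,\cC)-H(Z^n|\Ms_\cK,J_\cD,\cC).
\end{equation}
The first entropy is at most $H(Z^n|X_\cD^n)=nH(Z|X_\cD)$, because
$(J_\cD,\cC)$ determines $X_\cD^n$.

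For the second entropy, fix the values of $\Ms_\cK$ and $J_\cD$. The
codewords that can still be sent form a random code, whose law does not
depend on those values. It has one codeword for $k\in\cD$, and rate
$r_k=\theta t_k-\lambda\Rs_k$ for $k\notin\cD$. The remaining codewords are
independent of this code and $Z^n$ jointly, so they can be dropped from the
conditioning. Apply Lemma~\ref{lem:entropy} to this code with $V=Z$. For
nonempty $\cE\subseteq\ov{\cD}$, the chain rule gives
$g(\cB^\circ\cup\cE)-g(\cB^\circ)=I(X_\cE;Z|X_\cD)$, so by \eqref{eq:D},
\[
\varphi(\cD\cup\cE)-\varphi(\cD)=r(\cE)-I(X_\cE;Z|X_\cD)
=\tilde w(\cB^\circ\cup\cE)-\tilde w(\cB^\circ)>0 .
\]
Hence $\cB_0=\cD$, and the second entropy in \eqref{eq:split} is at least
$nH(Z|X_\cD)-e^{-n\varepsilon}$. It follows that
\begin{equation}\label{eq:leak}
I(\Ms_\cK;Z^n|\cC)\le e^{-n\varepsilon}.
\end{equation}

By \eqref{eq:error} and \eqref{eq:leak}, some realization of $\cC$ has
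$P_{\mathrm e}+I(\Ms_\cK;Z^n)\le2e^{-n\varepsilon}$. This proves
Theorem~\ref{thm:main}.\hfill$\Box$

\section{Conclusions}\label{sec:concl}

We derived the achievable region of \cite{xwc}, for every number of users
and with no nondegeneracy assumption, from one rate allocation lemma and one
entropy bound. The auxiliary rates are found in a single pass through the
users. At each point $\lambda(\Rs,\Ro)$ considered above, the error
probability and the leakage both decay exponentially. The region itself is
unchanged, and we make no claim about a converse.

\appendices

\section{Proof of Lemma~\ref{lem:rates}}\label{app:rates}

For $t\in\mathbb{R}^K$ and admissible $(\cA,\cB)$, put
$b_t(\cA)=f(\cA)-t(\cA)$ and
\begin{equation}\label{eq:sigma}
\sigma_t(\cA,\cB)=b_t(\cA)+w_t(\cB)
=f(\cA)-g(\cB)-\Rs(\cB)-t(\cA\setminus\cB).
\end{equation}
Both $b_t$ and $\sigma_t$ are nonincreasing in $t$. Since the inputs are
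independent,
\[
f(\cA)=\sum_{k\in\cA}H(X_k)-H(X_\cK|Y)+H(X_{\ov{\cA}}|Y),\qquad
g(\cB)=\sum_{k\in\cB}H(X_k)-H(X_\cB|Z,X_{\ov{\cK'}}).
\]
Entropy is submodular, so $h=b_t$ and $h=w_t$ both satisfy
\begin{equation}\label{eq:submod}
h(\cS\cup\cT)+h(\cS\cap\cT)\le h(\cS)+h(\cT).
\end{equation}

\emph{1) Starting point.} Let $t^0=\Rs+\Ro$. Taking $\cB=\emptyset$ in
\eqref{eq:region} gives $b_{t^0}\ge0$. Let $\mu\le0$ be the minimum over
admissible pairs of
\[
\sigma_{t^0}(\cA,\cB)
=f(\cA)-g(\cB)-\big(\Rs(\cA)+\Ro(\cA\setminus\cB)\big).
\]
It is attained at a pair $(\cA^*,\cB^*)$ with $\Rs(\cB^*)=0$. Indeed, if
$\mu=0$, take $(\emptyset,\emptyset)$. If $\mu<0$, then at any minimizer the
left side of \eqref{eq:region} exceeds $f(\cA^*)-g(\cB^*)$ but not its
positive part, and so it is zero.

\emph{2) Raising the rates.} Starting from $t^0$, increase $t_1,\dots,t_K$
in turn, each as far as possible subject to
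\begin{equation}\label{eq:constraints}
b_t(\cA)\ge0\ \text{ for all }\cA,\qquad
\sigma_t(\cA,\cB)\ge\mu\ \text{ for all admissible }(\cA,\cB).
\end{equation}
Each increase is finite because $t_k\le f(\{k\})$. Let $t$ be the final
vector, which satisfies (a). Call $\cA$ \emph{full} if $b_t(\cA)=0$, and
call an admissible pair \emph{tight} if $\sigma_t(\cA,\cB)=\mu$. The
constraint that stopped $t_k$ still holds with equality at the end. Hence,
by \eqref{eq:sigma}, every $k$ lies in a full set, or in
$\cA_k\setminus\cB_k$ for some tight pair $(\cA_k,\cB_k)$.

\emph{3) The set $\cK$ is full.} Admissible pairs are closed under
componentwise union and intersection. So, by \eqref{eq:submod} and
\eqref{eq:constraints}, the union of two full sets is full, and the
componentwise intersection of two tight pairs is tight. As $\emptyset$ is
full, there is a full set $\cF$ containing all the others.

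Suppose $\cF\ne\cK$. By step~2 there are tight pairs $(\cA,\cB)$ with
$\cA\not\subseteq\cF$. Choose one with $|\cB|$ smallest. If $\cB$ contained
some $k\notin\cF$, then $(\cA\cap\cA_k,\cB\cap\cB_k)$ would be a tight pair
whose first set contains $k$ and whose second set is smaller than $\cB$.
Therefore $\cB\subseteq\cF$, the pair $(\cF,\cB)$ is admissible, and
\[
b_t(\cA)+w_t(\cB)=\mu\le\sigma_t(\cF,\cB)=w_t(\cB).
\]
Thus $\cA$ is full, which contradicts $\cA\not\subseteq\cF$. So
$b_t(\cK)=0$.

\emph{4) Conclusion.} For every $\cB\subseteq\cK'$,
\[
w_t(\cB)=\sigma_t(\cK,\cB)\ge\mu=\sigma_{t^0}(\cA^*,\cB^*)
\ge\sigma_t(\cA^*,\cB^*)\ge w_t(\cB^*).
\]
This is (b).\hfill$\Box$

\section{Proof of Lemma~\ref{lem:entropy}}\label{app:entropy}

Write $p(v^n|x_\cB^n)=\prod_{i=1}^nP_{V|X_\cB}(v_i|x_{\cB,i})$ and
$T_\cB=p(V^n|X_\cB^n)/N_\cB$. Each $T_\cB$ is positive almost surely. Given
$\cC$, the output has law
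\[
q(v^n)=\frac1{N_\cK}\sum_{j_1,\dots,j_K}
p\big(v^n\,\big|\,X_1^n(j_1),\dots,X_K^n(j_K)\big),
\]
and $H(V^n|\cC)=-\E\log q(V^n)$.

Condition on $(J,X_\cK^n,V^n)$. The unsent codewords are still independent,
with their original laws. So if $(j_1,\dots,j_K)$ agrees with $J$ exactly on
$\cB$, the corresponding summand of $q(V^n)$ has conditional mean
$p(V^n|X_\cB^n)$. The number of such index tuples is
$\prod_{k\notin\cB}(N_k-1)$. This is at most $N_\cK/N_\cB$, and it is zero
unless $\cB\supseteq\cD$. Hence the conditional mean of $q(V^n)$ is at most
$\sum_{\cB\supseteq\cD}T_\cB$, and Jensen's inequality gives
\begin{equation}\label{eq:jensen}
H(V^n|\cC)\ge-\E\log\sum_{\cB\supseteq\cD}T_\cB
=-\E\log T_{\cB_0}
-\E\log\Bigg(1+\sum_{\cB\supseteq\cD,\ \cB\ne\cB_0}
\frac{T_\cB}{T_{\cB_0}}\Bigg).
\end{equation}
Here $-\E\log T_{\cB_0}=\log N_{\cB_0}+nH(V|X_{\cB_0})$, so it remains to
bound the last expectation.

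For $0<\rho\le1$ and $x_i\ge0$ we have
$(1+\sum_ix_i)^\rho\le1+\sum_ix_i^\rho$, and hence
$\log(1+\sum_ix_i)\le\rho^{-1}\sum_ix_i^\rho$. The last expectation in
\eqref{eq:jensen} is therefore at most
$\rho^{-1}\sum_\cB\E[(T_\cB/T_{\cB_0})^\rho]$, summed over the same sets.
Since $(X_\cK^n,V^n)$ is i.i.d.,
\[
\frac1n\log\E\big[(T_\cB/T_{\cB_0})^\rho\big]\to
\psi_\cB(\rho):=\rho\big(r(\cB_0)-r(\cB)\big)
+\log\E\Bigg[\bigg(\frac{P_{V|X_\cB}(V|X_\cB)}
{P_{V|X_{\cB_0}}(V|X_{\cB_0})}\bigg)^{\!\rho}\,\Bigg].
\]
The alphabets are finite, so $\psi_\cB$ is smooth, with $\psi_\cB(0)=0$ and
$\psi_\cB'(0)=\varphi(\cB_0)-\varphi(\cB)<0$. A small fixed $\rho>0$ thus
makes all of the finitely many $\psi_\cB(\rho)$ negative. The last
expectation in \eqref{eq:jensen} then decays exponentially in $n$, which
proves \eqref{eq:entropy}.\hfill$\Box$

\end{document}
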